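# Sasakian nilmanifolds via harmonic one-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a compact nilmanifold admits a Sasakian structure, invariant or not, if and only if it is a quotient of the Heisenberg group. The proof uses harmonic one-forms, one integration by parts, and one positive integral. It needs no minimal models, basic cohomology, $\partial\bar\partial$-lemma, or mixed Hodge theory.

## 1. Introduction

By Malcev [11], every compact nilmanifold has the form $\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group and $\Gamma$ is a cocompact discrete subgroup. The Heisenberg group $H(1,m)$ is the simply connected Lie group with a left-invariant coframe $p_1,q_1,\dots,p_m,q_m,\theta$ satisfying

$$dp_j=dq_j=0,\qquad d\theta=\sum_{j=1}^m p_j\wedge q_j. \tag{1}$$

Manifolds are connected and cohomology is real. We assume $m\ge1$, since dimension one is trivial.

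**Theorem** (Cappelletti-Montano, De Nicola, Marrero, Yudin [7]). *A compact nilmanifold $\Gamma\backslash G$ of dimension $2m+1$ admits a Sasakian structure if and only if $G\cong H(1,m)$.*

### Previous proofs

The original proof [7] analyses a quasi-isomorphism from the Sullivan minimal model of the nilmanifold to Tievsky's model of a Sasakian manifold [14]. Tievsky's model rests on transverse Hodge theory and the basic $\partial\bar\partial$-lemma. The method was extended to quasi-Sasakian manifolds in [8] and to aspherical manifolds in [9].

The simplest earlier proof I know is Kasuya's [10, §8]. It replaces most of the computation in [7] by a short count of weights. It still needs minimal models and Tievsky's theorem, and the weights come from Morgan's theory of mixed Hodge diagrams.

Other arguments cover special cases: invariant Sasakian structures (Andrada–Fino–Vezzoni [1]), invariant contact forms (Andrada–Garrone [2]), and regular Sasakian structures (Baues–Kamishima [3]).

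### What is new

The contribution is a proof of the full theorem that uses none of this machinery. Its core is the following statement, which I have not found in the literature.

**Proposition.** *Let $M$ be a compact Sasakian manifold of dimension $2m+1$. Suppose that*

$$\text{a basis of the harmonic 1-forms is linearly independent at some point of } M. \tag{$*$}$$

*If $\sigma\neq0$ lies in the kernel of the cup product $\Lambda^2H^1(M)\to H^2(M)$, then $\sigma^m\ne0$ in $\Lambda^{2m}H^1(M)$.*

Condition $(*)$ says that the Albanese map is a submersion somewhere. The idea of using it comes from Kähler geometry: Campana [6] showed that a surjective Albanese map forces the nilpotent completion of the fundamental group to be abelian.

Besides the textbook theorems of Stokes, Hodge, Brouwer and Sard, we use two classical facts, both only in degree one.

* **Nomizu [12].** On a compact nilmanifold $\Gamma\backslash G$, every class in $H^1$ has a unique left-invariant representative.
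* **Tachibana [13].** On a compact Sasakian manifold, harmonic 1-forms vanish on the Reeb field and are preserved by the transverse complex structure. In particular, $b_1$ is even.

The proof in [7] also uses Nomizu's theorem and the evenness of $b_1$. We reprove Tachibana's result in §5, so the argument takes no global theorem of Sasakian geometry on trust.

## 2. Notation and two lemmas

Let $\eta$ be a contact form on $M^{2m+1}$, with Reeb field $\xi$. Put $\omega=d\eta$ and $D=\ker\eta$, and orient $M$ by $\eta\wedge\omega^m$. Let $J$ be a complex structure on $D$, extended by $J\xi=0$, such that $g=\eta\otimes\eta+\frac12\omega(\cdot,J\cdot)$ is a Riemannian metric. The structure is *Sasakian* if $\xi$ is Killing and the $i$-eigenbundle $D^{1,0}$ of $J$ is closed under Lie brackets. These two conditions together are equivalent to the usual normality condition [4, Ch. 6], [5, Ch. 6]. In the notation of [7], $J=-\phi$.

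A form $\psi$ is *horizontal* if $i_\xi\psi=0$. The form $\omega$ is horizontal, products of horizontal forms are horizontal, and a horizontal form of top degree is zero.

For a 1-form $\alpha$, put $J\alpha=-\alpha\circ J$. The horizontal covectors at a point form a Hermitian vector space of complex dimension $m$. We scale its inner product so that every unitary basis $x_1,\dots,x_m$ satisfies

$$\omega=\sum_{j=1}^m x_j\wedge Jx_j .$$

Let $\mathcal H$ be the space of harmonic 1-forms. For compact Sasakian $M$, Tachibana's result reads:

$$h\in\mathcal H\quad\Longrightarrow\quad h(\xi)=0\ \text{ and }\ Jh\in\mathcal H. \tag{T}$$

Thus $J$ makes $\mathcal H$ a complex vector space.

**Lemma 1.** *Let $\beta$ be a coclosed 1-form on a compact Sasakian manifold $M^{2m+1}$, with $d\beta$ horizontal. Then $c=\beta(\xi)$ is constant, and every closed horizontal $(2m-2)$-form $\psi$ satisfies*

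$$\int_M\eta\wedge d\beta\wedge\psi=c\int_M\eta\wedge\omega\wedge\psi .$$

*Proof.* Cartan's formula gives $dc=\mathcal L_\xi\beta$. Since $\xi$ is Killing, $\mathcal L_\xi$ commutes with the codifferential $\delta$. Hence $\delta dc=\mathcal L_\xi\delta\beta=0$, and $c$ is constant.

By Stokes' theorem applied to $\eta\wedge\beta\wedge\psi$, the left side equals $\int_M\beta\wedge\omega\wedge\psi$. This equals the right side, because $(\beta-c\eta)\wedge\omega\wedge\psi$ is horizontal of top degree. ∎

**Lemma 2.** *Every Riemannian metric on a compact nilmanifold $M=\Gamma\backslash G$ satisfies $(*)$.*

*Proof.* Let $h_1,\dots,h_b$ be a basis of $\mathcal H$. By Nomizu's theorem, $h_i=\alpha_i+df_i$, where $\alpha_1,\dots,\alpha_b\in\mathfrak g^*$ are closed and linearly independent. Choose $X_j\in\mathfrak g$ with $\alpha_i(X_j)=\delta_{ij}$, and define

$$s:\mathbb R^b\to M,\qquad s(t)=\Gamma\exp(t_1X_1+\dots+t_bX_b).$$

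On $G$, the closed invariant form $\alpha_i$ is the differential of the homomorphism $G\to\mathbb R$ given by $\exp X\mapsto\alpha_i(X)$. So $s^*\alpha_i=dt_i$, and therefore $s^*h_i=dF_i$, where

$$F(t)=t+f(s(t)),\qquad f=(f_1,\dots,f_b).$$

The map $F:\mathbb R^b\to\mathbb R^b$ is onto. Indeed, $f$ is bounded, so for each $y$ the map $t\mapsto y-f(s(t))$ sends a large closed ball to itself, and a Brouwer fixed point solves $F(t)=y$.

By Sard's theorem, $F$ therefore has a regular point. At that point, $s^*(h_1\wedge\dots\wedge h_b)=dF_1\wedge\dots\wedge dF_b\ne0$. ∎

## 3. Proof of the Proposition

Sending a class in $H^1(M)$ to its harmonic representative extends to an algebra homomorphism

$$\Lambda^*H^1(M)\to\Omega^*(M),\qquad \tau\mapsto\hat\tau .$$

Every form $\hat\tau$ is closed, and it is horizontal by (T).

By hypothesis, $\hat\sigma$ is exact. By the Hodge decomposition, $\hat\sigma=d\beta$ with $\beta$ coclosed. Lemma 1 gives a constant $c$ such that

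$$\int_M\eta\wedge\hat\sigma\wedge\psi=c\int_M\eta\wedge\omega\wedge\psi \tag{2}$$

for all closed horizontal $(2m-2)$-forms $\psi$.

**Step 1: $c\ne0$.** By (T), $\mathcal H$ has a real basis $h_1,Jh_1,\dots,h_k,Jh_k$. Here $k\ge1$ because $\sigma\neq0$. Put

$$\nu=h_1\wedge Jh_1\wedge\dots\wedge h_k\wedge Jh_k .$$

By $(*)$, $\nu$ is not identically zero. In particular, $k\le m$.

At a point where $\nu\neq0$, choose a unitary basis $x_1,\dots,x_m$ whose first $k$ elements have the same complex span as $h_1,\dots,h_k$. A complex change of basis has positive real determinant, so $\nu$ is a positive multiple of $x_1\wedge Jx_1\wedge\dots\wedge x_k\wedge Jx_k$ at that point. Thus $\eta\wedge\nu\wedge\omega^{m-k}$ is positive wherever $\nu\ne0$, and

$$\int_M\eta\wedge\nu\wedge\omega^{m-k}>0 .$$

The wedge pairing between $\Lambda^2$ and $\Lambda^{2k-2}$ of the $2k$-dimensional vector space $H^1(M)$ is nondegenerate. Since $\sigma\ne0$, there is $\tau\in\Lambda^{2k-2}H^1(M)$ with

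$$\sigma\wedge\tau=[h_1]\wedge[Jh_1]\wedge\dots\wedge[h_k]\wedge[Jh_k]\quad\text{in }\Lambda^{2k}H^1(M).$$

Then $\hat\sigma\wedge\hat\tau=\nu$. For $\psi=\hat\tau\wedge\omega^{m-k}$, the left side of (2) is therefore positive. Hence $c\neq0$.

**Step 2: $\sigma^m\ne0$.** Apply (2) with $\psi=\hat\sigma^{\,j}\wedge\omega^{m-1-j}$ for $j=m-1,\dots,0$. Each application replaces one factor $\hat\sigma$ by $c\,\omega$, so

$$\int_M\eta\wedge\hat\sigma^{\,m}=c^m\int_M\eta\wedge\omega^m\ne0 .$$

Thus $\hat\sigma^{\,m}\neq0$, and so $\sigma^m\ne0$. ∎

## 4. Proof of the Theorem

Suppose that $M=\Gamma\backslash G$ is Sasakian. Let $V\subset\mathfrak g^*$ be the space of closed invariant 1-forms, which is the annihilator of $[\mathfrak g,\mathfrak g]$. Identify $V$ with $H^1(M)$ by Nomizu's theorem.

By (T), $\dim V$ is even. So $\dim V\le 2m$, and $[\mathfrak g,\mathfrak g]\neq0$. Since $\mathfrak g$ is nilpotent, we can choose $\theta\in\mathfrak g^*$ that vanishes on $[\mathfrak g,[\mathfrak g,\mathfrak g]]$ but not on $[\mathfrak g,\mathfrak g]$. The formula $d\theta(X,Y)=-\theta([X,Y])$ shows that $\sigma=d\theta$ is a nonzero element of $\Lambda^2V$. It is exact on $M$, so it lies in the kernel of the cup product.

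By Lemma 2 and the Proposition, $\sigma^m\neq0$. Hence $\dim V=2m$, and $V$ has a basis $p_1,q_1,\dots,p_m,q_m$ with $\sigma=\sum p_j\wedge q_j$. Together with $\theta$, this is a basis of $\mathfrak g^*$ satisfying (1). Therefore $G\cong H(1,m)$.

The converse is the standard example. On $H(1,m)$, let $P_j,Q_j,\xi$ be the frame dual to the coframe in (1). Put $\eta=\theta$, $JP_j=Q_j$ and $JQ_j=-P_j$. The associated metric is left-invariant, and $\xi$ is Killing because it is central. The fields $P_j-iQ_j$ span $D^{1,0}$ and commute. So this structure is Sasakian. Being left-invariant, it descends to every $\Gamma\backslash H(1,m)$. ∎

## 5. Appendix: proof of Tachibana's result (T)

Let $h\in\mathcal H$. Lemma 1 with $\beta=h$ and $\psi=\omega^{m-1}$ gives $h(\xi)=0$. Put $u=Jh$. We show that $u$ is coclosed and closed.

There is a constant $C\neq0$, depending only on $m$, such that $*J\alpha=C\,\eta\wedge\alpha\wedge\omega^{m-1}$ for every horizontal 1-form $\alpha$. It suffices to check this at a point for $\alpha=x_1$, the first element of a unitary basis. Differentiating, and using $\alpha\wedge\omega^m=0$, we obtain

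$$J\alpha\text{ is coclosed}\iff\eta\wedge d\alpha\wedge\omega^{m-1}=0. \tag{3}$$

Taking $\alpha=h$ shows that $u$ is coclosed.

The Reeb flow preserves $\eta$ and $g$, hence also $J$. It preserves $h$, which is closed and horizontal. So $i_\xi du=\mathcal L_\xi u=0$.

On $D^{1,0}$ we have $u=-ih$. Since $D^{1,0}$ is closed under brackets, $du(Z,W)=-i\,dh(Z,W)=0$ for sections $Z,W$ of $D^{1,0}$. Thus $du$ is a real horizontal form of type $(1,1)$. By the spectral theorem, at each point there is a unitary basis in which

$$du=\sum_j\lambda_j\,x_j\wedge Jx_j,\qquad\lambda_j\in\mathbb R .$$

Since $Ju=-h$ is coclosed, (3) with $\alpha=u$ gives $\sum_j\lambda_j=0$. If $m=1$, this already says $du=0$. If $m\ge2$, it gives

$$\eta\wedge du\wedge du\wedge\omega^{m-2}
=\frac{\sum_{i\ne j}\lambda_i\lambda_j}{m(m-1)}\,\eta\wedge\omega^m
=-\frac{\sum_j\lambda_j^2}{m(m-1)}\,\eta\wedge\omega^m .$$

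The left side has integral zero, by Lemma 1 with $\beta=u$ and $\psi=du\wedge\omega^{m-2}$, because $u(\xi)=0$. So all $\lambda_j$ vanish everywhere, and $du=0$. ∎
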